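\documentclass[osajnl,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Stability border and exact tilted gap solitons in the coupled-mode
theory of optically-induced lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the untilted gap solitons of the saturable coupled-mode model
of a photorefractive lattice are spectrally stable in the entire half of the
bandgap adjacent to the small-amplitude edge. We also prove that an
oscillatory instability sets in at a point determined by a scalar
Sturm-Liouville problem, so that the stable sub-gap covers at least $50\%$ and
less than $54\%$ of the gap. In addition, we express all tilted solitons in
elementary functions and correct their existence domain.
\end{abstract}

\maketitle

In a nonlinear medium with a periodic refractive index, light can trap itself
at propagation constants for which linear waves are reflected by the
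lattice~\cite{deSterke}. Photorefractive crystals are a convenient host for
such \emph{gap solitons} (GSs), since the lattice can be written by auxiliary
beams~\cite{Fleischer}, and spatial GSs have been created in this
way~\cite{Neshev}.

The stability of a GS is harder to establish than that of an ordinary soliton.
Its energy is strongly indefinite, hence the Vakhitov-Kolokolov
criterion~\cite{VK} is not sufficient, and oscillatory instabilities may occur.
They were found in the Kerr coupled-mode equations~\cite{Tasgal,BPZ}, and the
underlying bifurcation was analyzed near the integrable massive Thirring
model~\cite{KS}. The published stability proofs known to us for equations of
this (nonlinear Dirac) type rely on integrability~\cite{PS} or on a small
amplitude~\cite{BC,BCLM}. At finite amplitudes, bounds on the
eigenvalues~\cite{Aldunate} and numerical scans~\cite{Jacobs} are available.

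A coupled-mode theory (CMT) for optically-induced lattices was derived by
Malomed, Ostrovskaya, Kivshar, and Mayteevarunyoo~\cite{MOKM}; other saturable
models were studied in Ref.~\cite{Merhasin}. In Ref.~\cite{MOKM}, the untilted
GSs were obtained in an implicit form, while their stability, in about $53\%$
of the gap, and the tilted GSs were found numerically. In this Letter, we
\emph{prove} the stability in one half of the gap, with no small parameter,
and the onset of an instability within the next $4\%$. We then find all the
tilted GSs in a closed form.

We consider the model of Ref.~\cite{MOKM} in its form for a strong lattice,
with intensity $I_0$ and wavenumber $K$. The width of the gap is
$Q=2/\sqrt{I_0}$. If $z$ is measured in units of $1/Q$ and $x$ in units of
$K/Q$, the envelopes of the two waves obey
\begin{equation}
i(u_z+u_x)=\tfrac12 fw,\qquad i(v_z-v_x)=-\tfrac12 fw,
\label{model}
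\end{equation}
where $w=u-v$, $y=\sqrt{1+|w|^2}$, and $f=1/y$. An untilted GS with
propagation constant $q=-\omega Q$, $0<\omega<1$, has $w=e^{-i\omega z}W(x)$,
with $W>0$ even and
\[
W''=\omega(f-\omega)W,\qquad W'^2=\omega(y-1)[2-\omega(y+1)].
\]
The substitution $\omega(y+1)=1+\cos\theta$ gives $\theta'=\omega(1-f)$, hence
\begin{equation}
x=\frac{\theta}{\omega}+\frac{1}{\sin\theta_0}
\ln\frac{\sin[(\theta_0+\theta)/2]}{\sin[(\theta_0-\theta)/2]},\qquad
|\theta|<\theta_0=\arccos(2\omega-1).
\label{profile}
\end{equation}
On $x>0$, $f$ grows monotonically from $\omega/(2-\omega)$ and tends to $1$
exponentially. The power is
\[
N=\int(|u|^2+|v|^2)\,dx=\frac12\int\Big(W^2+\frac{W'^2}{\omega^2}\Big)dx
=\frac1{\omega^2}\int_{-\theta_0}^{\theta_0}y\,d\theta ,
\]
and the last form shows that $dN/d\omega<0$.

To address the stability, we set
$w=e^{-i\omega z}(W+\alpha e^{-i\mu z}+\beta^*e^{i\mu^*z})$, linearize, and
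eliminate $u+v$. With the notation
\[
V=\frac{f+f^3}{2},\quad G=\frac{f-f^3}{2},\quad E_\pm=\omega\pm\mu,\quad
S(E)=-\frac1E\frac{d^2}{dx^2}+V-E,
\]
the result is the case $s=1$, $\eta=0$ of the system
\begin{equation}
[S(E_+)+\eta\delta G]\alpha=sG\beta,\qquad
[S(E_-)+\eta\delta G]\beta=sG\alpha,\qquad \delta=\frac{\mu}{\mu+i}.
\label{lin}
\end{equation}
The essential spectrum of the linearization is real. The GS is therefore
\emph{spectrally stable} if there is no decaying solution with
${\rm Im}\,\mu>0$. Our main result is that \emph{the GS is spectrally stable
for all}
\begin{equation}
1/2\le\omega<1,\qquad\text{i.e.,}\qquad Q/2\le-q<Q.
\label{stable}
\end{equation}

The auxiliary parameters $s,\eta\in[0,1]$ control the coupling and an
artificial damping. Damping destabilizes the modes of negative energy, as is
well known in mechanics~\cite{MO}, and we use it to count them. We shall show
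that no eigenvalue can enter the upper half-plane as $s$ varies, that at most
two are there at $s=0$, and that two approach the origin as $s\to1$ and
$\eta\to0$. This leaves no room for an instability.

The eigenvalues are zeros of a determinant, which we define as follows. Let
$\kappa=\sqrt{E(1-E)}$ with ${\rm Re}\,\kappa\ge0$, and let
$j\sim e^{-\kappa x}$ be the Jost solution of $-j''/E+(1+G-E)j=0$. The Green's
function of this equation is
\[
{\cal R}(E)=-\frac{E\,j(x_>)\,j(-x_<)}{2j(0)j'(0)},
\]
where $x_>$ and $x_<$ are the larger and the smaller of its two arguments. The
denominator does not vanish for $E\ne0$. To see this, multiply the equation by
$j^*$ and integrate over $x>0$, using positivity if $0<E\le1$ and the imaginary
part otherwise. Also, ${\cal R}=O(|E|^{1/2})$ as $E\to0$. Thus ${\cal R}$ is
continuous up to the real axis from either side, and grows at most linearly in
each argument.

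For $\Phi=(\alpha,\beta)$, Eq.~(\ref{lin}) becomes
$\Phi={\rm diag}[{\cal R}(E_+),{\cal R}(E_-)]\,U\Phi$. Here
$U=1+G-V-\eta\delta G+sG\sigma_1$, and $\sigma_j$ are the Pauli matrices. As
$U/G$ is bounded, the operator in
\[
D(\mu)={\det}_2\big\{1-G^{1/2}\,{\rm diag}[{\cal R}(E_+),{\cal R}(E_-)]\,
UG^{-1/2}\big\}
\]
differs from the identity by a Hilbert-Schmidt one. The regularized
determinant is continuous in the Hilbert-Schmidt norm, and vanishes exactly
when the operator is not invertible~\cite{Simon}. Hence $D$ is analytic for
${\rm Im}\,\mu>0$, where its zeros are the eigenvalues, and is jointly
continuous in $(\mu,s,\eta,\omega)$ for ${\rm Im}\,\mu\ge0$.

A real zero of $D$ produces a nontrivial \emph{outgoing} solution of
Eq.~(\ref{lin}). Each of its components decays if $0<E<1$, vanishes
identically if $E=0$, and otherwise approaches a multiple of $e^{-\kappa|x|}$,
with $\kappa$ the limit from ${\rm Im}\,\mu>0$. We may take this solution even
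or odd. By the symmetry $(\mu,\alpha,\beta)\to(-\mu^*,\beta^*,\alpha^*)$, it is
enough to examine $\mu\ge0$. We fix $\omega>1/2$ for now.

The central step is to show that \emph{$D$ has no real zeros with
$\mu\ge\omega$, for $\eta=0$ and any $s\in[0,1]$}. At $\mu=\omega$ we have
$\beta=0$ and $E_+>1$, so conservation of the flux
${\rm Im}(\alpha^*\alpha')$ gives $\alpha=0$. For $\mu>\omega$, we put
$E=\mu+\omega$, $\epsilon=\mu-\omega$, $\nu=E\epsilon$, and
$\phi=(\alpha/\sqrt E,\beta/\sqrt\epsilon)$. Then
\begin{equation}
\phi''+\begin{pmatrix}k_1^2&s\sqrt\nu\,G\\-s\sqrt\nu\,G&k_2^2\end{pmatrix}\phi=0,
\qquad k_1^2=E(E-V),\quad k_2^2=\epsilon(\epsilon+V).
\label{waves}
\end{equation}
Suppose that a nontrivial even or odd solution behaves as
$\phi_j\simeq A_je^{ik_j(\infty)x}$ at $x\to+\infty$. The flux
${\rm Im}(\phi_1^*\phi_1'-\phi_2^*\phi_2')$ is constant and vanishes at $x=0$,
so $k_1(\infty)|A_1|^2=k_2(\infty)|A_2|^2\ne0$. The real and imaginary parts of
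$\phi$ are then independent, and they span the two-dimensional space of real
solutions of this parity. Therefore \emph{every} nontrivial real solution of
this parity has the same ratio of asymptotic amplitudes,
\begin{equation}
|A_2/A_1|=\sqrt{k_1(\infty)/k_2(\infty)}>1.
\label{ratio}
\end{equation}
The inequality holds because $k_1^2-k_2^2=2\mu d$, where $d=2\omega-V>G$. We
shall construct a real solution that violates Eq.~(\ref{ratio}).

To this end, we pass to the local normal modes,
$\Xi=e^{\varphi\sigma_1}\phi$ and $\Pi=e^{\varphi\sigma_1}\phi'$, with
$\tanh2\varphi=s\sqrt\nu\,G/(\mu d)$. They satisfy
\begin{equation}
\Xi'=\Pi+\varphi'\sigma_1\Xi,\qquad
\Pi'=-{\rm diag}(p_1^2,p_2^2)\,\Xi+\varphi'\sigma_1\Pi,
\label{modes}
\end{equation}
where
\[
p_{1,2}^2=\nu+\omega d\pm\rho,\qquad
\rho=\sqrt{\mu^2d^2-\nu s^2G^2}=\sqrt{\omega^2d^2+\nu dH},
\]
and $H$ is the harmonic mean of $d+sG$ and $d-sG$. Since $\rho\le\mu d$, we
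have $k_2\le p_2\le p_1\le k_1$. Both functions $d\pm sG$ are positive and
decrease on $x>0$, hence so do $d$ and $H$. It follows that $p_1$ decreases.
On the other hand, $p_2$ increases, because
\[
\rho-\omega d=\frac{\nu H}{\omega+\sqrt{\omega^2+\nu H/d}}
\]
is an increasing function of both $d$ and $H$.

Next we introduce the amplitudes $e_j=(\Xi_j^2+\Pi_j^2/p_j^2)^{1/2}$, as in
Sonin's theorem for a single oscillator~\cite{Szego}. Equation~(\ref{modes})
and the monotonicity of $p_{1,2}$ yield
\[
e_1'\ge-|\varphi'|e_2,\qquad e_2'\le(p_1/p_2)|\varphi'|e_1 .
\]
Thus the angle $\Theta=\arctan(e_2/e_1)$ obeys
$\Theta'\le(k_1/k_2)|\varphi'|$. In either parity there is a real solution
with $\Theta(0)=0$, and we choose it. Let
\[
\chi={\rm artanh}\frac Gd=\frac12\ln\frac{2\omega-f^3}{2\omega-f}.
\]
Then $|\varphi'|\le(\sqrt\nu/2\mu)|\chi'|$. Moreover,
$2\mu=(E-V)+(\epsilon+V)\ge2\sqrt{(E-V)(\epsilon+V)}$, so that
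\[
\frac{\sqrt\nu}{2\mu}\frac{k_1}{k_2}
=\frac{E}{2\mu}\sqrt{\frac{E-V}{\epsilon+V}}
\le\frac{\epsilon+2\omega}{2(\epsilon+V)}\le\frac\omega V .
\]
As $f>1/3$, we arrive at a bound independent of $\mu$ and $s$:
\begin{equation}
\Theta(\infty)\le\int_{1/3}^1\frac{\omega|\chi_f|}{V}\,df,\qquad
\omega\chi_f=\frac{1-3f^2+f^3/\omega}{(2-f/\omega)(2-f^3/\omega)}.
\label{angle}
\end{equation}

The numerator of $\omega\chi_f$ decreases with $f$, and changes sign at a point
$f_1\in(1/\sqrt3,1)$. For $f<f_1$, $\omega\chi_f$ is bounded by its value at
$\omega=1/2$, which is $(1+2f)/[4(1+f+f^2)]\le1/(2\sqrt3)$. Since
$\int_{1/3}^1df/V=\ln5$, this part of the integral is at most
$\ln5/(2\sqrt3)$. Since $V$ increases and $\chi=0$ at $f=1$, the remaining part
is at most $\omega\chi(f_1)/V(f_1)$. With $b=3f_1^2$, we have
$\omega=f_1^3/(b-1)$ and $\chi(f_1)=\frac12\ln b$, hence
\[
\frac{\omega\chi(f_1)}{V(f_1)}=\frac{b\ln b}{(b-1)(b+3)}
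\le\frac{\sqrt b}{b+3}\le\frac1{2\sqrt3}.
\]
Altogether,
\begin{equation}
\Theta(\infty)\le\frac{1+\ln5}{2\sqrt3}<0.754<\frac\pi4 .
\label{key}
\end{equation}
This contradicts Eq.~(\ref{ratio}), and completes the central step.

There are no zeros at large $|\mu|$ with ${\rm Im}\,\mu\ge0$ either, uniformly
in $s$ and $\eta$. Indeed, let $r={\rm diag}(E_+,E_-)^{-1}\Phi'$ and
$Y_\pm=\Phi\mp i\sigma_3r$. Then $Y_\pm'=\pm i\mu Y_\pm$, up to linear terms
whose coefficients are uniformly bounded, smooth functions of $f$. A change of
variables $\tilde Y=[1+O(1/\mu)]Y$ block-diagonalizes the coefficient matrix at
each $x$. The blocks equal $\mp{\rm diag}[\kappa(E_+),\kappa(E_-)]+O(1-f)$, and
the remainder is $O(f'/\mu)$. Both $1-f$ and $f'$ are integrable. We integrate
the equation for $\tilde Y_+$ from $x=0$, and that for $\tilde Y_-$ from
$+\infty$, where $\tilde Y_-$ vanishes. In the supremum norm on $x>0$, this
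gives
\[
\|\tilde Y_-\|\le C|\mu|^{-1}\|\tilde Y\|,\qquad
\|\tilde Y_+\|\le C|\tilde Y_+(0)|+C|\mu|^{-1}\|\tilde Y\| .
\]
Parity implies $|Y_+(0)|=|Y_-(0)|$, so $\tilde Y=0$ once $|\mu|$ is large
enough. By compactness, there is now an $\eta_0>0$ such that $D$ has no real
zeros with $|\mu|\ge\omega$, for all $s\in[0,1]$ and $\eta<\eta_0$.

The rest of the real axis is protected by the damping. For $0<\mu\le\omega$,
the component $\beta$ carries no flux at infinity, and Eq.~(\ref{lin}) gives
\[
\frac1{E_+}\big[{\rm Im}(\alpha^*\alpha')\big]_{-\infty}^{+\infty}
+\frac{\eta\mu}{1+\mu^2}\int G|\Phi|^2dx=0 .
\]
Both terms are nonnegative, so $\Phi=0$ if $\eta>0$. At $\mu=0$, the system
splits into $L_{\pm s}(\alpha\pm\beta)=0$, where $L_t=S(\omega)-tG$. We have
$L_{-1}W=0$ with $W$ nodeless, and $L_1W'=0$ with $W'$ having one node. The
eigenvalues of $L_t$ strictly decrease with $t$. Hence, for $|t|<1$, $L_t$ has
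exactly one negative eigenvalue and no kernel. By the argument principle,
\emph{the number $n$ of zeros of $D$ in the upper half-plane is the same for
all $0\le s<1$ and $0<\eta<\eta_0$}.

We evaluate $n$ at $s=0$, where $D$ is a product of two factors related by the
symmetry. An eigenvalue of the equation for $\alpha$ satisfies
\[
{\rm Im}\,\mu\int\Big(|\alpha|^2+\frac{|\alpha'|^2}{|E_+|^2}\Big)dx
=-\frac{\eta\,{\rm Re}\,\mu}{|\mu+i|^2}\int G|\alpha|^2dx ,
\]
so ${\rm Re}\,\mu<0$ if it is in the upper half-plane. As $\eta\to0$, such
eigenvalues can accumulate only at real zeros of the undamped factor with
$E_+\le\omega$. There are none with $E_+<0$, by conservation of the flux, nor
at $E_+=0$, where ${\cal R}=0$. For $0<E\le\omega$, we have $dS/dE\le-1$, and
$S(\omega)=L_0$ has one negative eigenvalue and no kernel. Thus there is at
most one zero on this interval, and it is simple. The factor is analytic near
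it, so by Hurwitz's theorem it contributes at most one eigenvalue. Therefore
$n\le2$.

Two eigenvalues can be exhibited near $s=1$. Let $\mu=O(\eta)$,
$1-s=O(\eta^2)$, and ${\cal M}=1-\omega^{-2}\partial_x^2$. The sum and the
difference of Eqs.~(\ref{lin}) read, up to $O(\mu^3)$,
\[
\big(L_{\pm s}-\mu^2\omega^{-3}\partial_x^2+\eta\delta G\big)(\alpha\pm\beta)
=\mu{\cal M}(\alpha\mp\beta).
\]
On even functions, $L_1$ is invertible, $L_{-1}$ has the kernel $W$, and
$L_1\partial_\omega W={\cal M}W$. The Lyapunov-Schmidt reduction thus gives
$\alpha-\beta=W+O(\eta^2)$ and $\alpha+\beta=\mu\partial_\omega W+O(\eta^2)$.
Using
$dN/d\omega=\int(\partial_\omega W\,{\cal M}W-W'^2/\omega^3)\,dx$, we write the
solvability condition as
\[
\mu^2+a(\eta\delta+s-1)=O(\eta^3),\qquad
a=-\Big(\frac{dN}{d\omega}\Big)^{-1}\int GW^2dx>0 .
\]
For $s=1-a\eta^2$, it has two roots
$\mu=a\eta(i\pm\sqrt3)/2+O(\eta^2)$, both in the upper half-plane. An unstable
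eigenvalue of the physical problem would persist at small $\eta$ and supply a
third one, contrary to $n\le2$. This proves the stability for $\omega>1/2$. An
unstable eigenvalue at $\omega=1/2$ would persist at larger $\omega$, so the
proof of Eq.~(\ref{stable}) is complete.

The interval (\ref{stable}) is close to the largest possible one. From now on,
$s=1$ and $\eta=0$. At the edge $\mu=\omega$ of the continuum of $\beta$-waves,
a localized solution has $\beta=0$, and Eq.~(\ref{lin}) reduces to the scalar
equation $S(2\omega)\alpha=0$. Let $\Lambda(\omega)$ be the second min-max
level of $S(2\omega)$ on $x>0$, with the Dirichlet condition at $x=0$, and let
\begin{equation}
\omega_*=\sup\{\omega\le1/2:\ \Lambda(\omega)>0\}.
\label{star}
\end{equation}
We shall show that \emph{$0.46<\omega_*<1/2$, and that the GS has an
oscillatory instability for all $\omega$ in an interval immediately below
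$\omega_*$}.

To locate $\omega_*$, we use test functions of $h=y-1$. Since
$h'^2=\omega f^2h^2(2+h)(2-2\omega-\omega h)$, we have
\begin{multline}
-2\omega y^3S(2\omega)h^l=\omega h^l\big\{l^2y(2+h)(2-2\omega-\omega h)\\
+lh[2\omega-3+(\omega-1)h]+4\omega y^3-y^2-1\big\}.
\label{powers}
\end{multline}
At $\omega=1/2$, Eq.~(\ref{profile}) gives $h=3/4$ at $x>4$, so that
$1-V>0.62>(\pi/4)^2$ on $0<x<4$. The function $\sin(\pi x/4)$ on this interval
therefore has negative energy. The function $T=(2-h)(2-3h)$, on the disjoint
region $h<2/3$, satisfies $-y^3S(1)T=6h^2-3h^4>0$. After a slow cutoff at
infinity, it has negative energy too. Hence $\Lambda(1/2)<0$.

At $\omega=0.46$, we add a Dirichlet condition at the point $x_1$ where
$h=9/8$. By Eq.~(\ref{profile}), $x_1<3.752$. On $0<x<x_1$, we have
$2\omega(2\omega-V)<0.7<(\pi/x_1)^2$, so $S(2\omega)$ is strictly positive
there. On $x>x_1$, the function $T=h^{0.27}(1-0.95h+0.05h^3)$ is positive, and
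Eq.~(\ref{powers}) gives, with the coefficients rounded to integers,
\[
10^4\,(2\omega y^3)\,S(2\omega)T=h^{0.27}\big(12+139h+170h^2+1056h^3-152h^4
+104h^5+708h^6\big).
\]
Thus $S(2\omega)T/T$ is bounded below by a positive constant, and the operator
is strictly positive on this interval as well. One added condition shifts the
min-max index by at most one, so $\Lambda(0.46)>0$.

By continuity, $0.46<\omega_*<1/2$ and $\Lambda(\omega_*)=0$. This level lies
below the continuum, which starts at $1-2\omega_*>0$. It is therefore a simple
eigenvalue, whose real normalized eigenfunction $\psi$ has one node on $x>0$.
By the implicit function theorem, $W$ depends analytically on $\omega$, and so
does $\Lambda$ near $\omega_*$. Hence $\Lambda>0$ on an interval immediately
below $\omega_*$.

On that interval, the internal mode $\psi$ resonates with the $\beta$-waves,
whose energy has the opposite sign. This mechanism of instability is known for
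Schr\"odinger equations~\cite{CPV,PSK}; here it has to be followed at the edge
of the continuum. Let $k^2=\epsilon(1+\epsilon)$ be small, with
$\epsilon=\mu-\omega$ now complex. In the odd sector, the equation for $\beta$
is
\[
\beta=-\epsilon g_k[G\alpha+(1-V)\beta],\qquad
g_k=k^{-1}\sin(kx_<)\,e^{ikx_>}=x_<+ikxx'+O(k^2).
\]
The operator $G^{1/2}g_kG^{1/2}$ is analytic near $k=0$, so this equation is
solved by iteration. The equation for $\alpha$ becomes
$[S(2\omega+\epsilon)+k^2Gg_kG+O(k^4)]\alpha=0$. By perturbation theory for a
simple eigenvalue, it has a nontrivial solution when
\begin{equation}
\Lambda-Ak^2+iJ^2k^3+O(k^4)=0,
\label{edge}
\end{equation}
where
\[
J=\int_0^\infty xG\psi\,dx,\qquad
A=1+\int_0^\infty\frac{\psi'^2}{4\omega^2}\,dx
-\int_0^\infty\Big(\int_x^\infty G\psi\,dx'\Big)^2dx .
\]

We need $A>0$ and $J\ne0$ at $\omega_*$. By the Schwarz inequality,
$A>1-\int_0^\infty xG^2dx$. Everywhere $G\le27^{-1/2}$, and
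Eq.~(\ref{profile}) gives
\[
G\le h\le\frac2\omega\,e^{-(x-\theta_0/\omega)\sin\theta_0}.
\]
For $0.46\le\omega\le1/2$ and $x\ge6.8$, the last expression is smaller than
$27^{-1/2}e^{-0.99(x-6.8)}$. Hence $\int_0^\infty xG^2dx<26.9/27$, and $A>0$.

Further, $\psi''=-2\omega(2\omega-V)\psi$ at $\omega_*$, so
$\int_0^\infty x(2\omega-V)\psi\,dx=0$. The ratio $B=(2\omega-V)/G$ is strictly
monotonic on $x>0$, because
\[
-G^2B_f=\omega(1-3f^2)+f^3\ge\omega(1-4\omega^2)>0 .
\]
If $B_0$ is its value at the node of $\psi$, then
$\int_0^\infty xG\psi\,(B-B_0)\,dx=-B_0J$. The integrand does not change sign,
so $J\ne0$.

For small $\Lambda>0$, Eq.~(\ref{edge}) therefore has the root
$k=(\Lambda/A)^{1/2}+iJ^2\Lambda/(2A^2)+O(\Lambda^{3/2})$. As ${\rm Im}\,k>0$,
the corresponding solution decays at infinity, and
\begin{equation}
{\rm Re}\,\mu=\omega+O(\Lambda),\qquad
{\rm Im}\,\mu=J^2A^{-5/2}\Lambda^{3/2}+O(\Lambda^2)>0 .
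\label{rate}
\end{equation}
This proves the oscillatory instability. Together with Eq.~(\ref{stable}), it
shows that the width $\Delta Q$ of the stable sub-gap adjacent to the edge
$-q=Q$ satisfies
\begin{equation}
0.5\,Q\le\Delta Q\le(1-\omega_*)Q<0.54\,Q .
\label{width}
\end{equation}
For $I_0=25.5$, this means $0.198<\Delta Q<0.214$, in agreement with the value
$0.21$ computed in Ref.~\cite{MOKM}. It was also reported there that
$\Delta Q$ is nearly independent of large $I_0$. In the model (\ref{model}), it
scales as $I_0^{-1/2}$, and it is the ratio $\Delta Q/Q$ that is constant.

Finally, we turn to the tilted solitons, using the amplitude-phase method
familiar from the Kerr case~\cite{deSterke}. For
$(u,v)=e^{-i\omega z}(u_0,v_0)(\xi)$ with $\xi=x-cz$, Eq.~(\ref{model}) becomes
\begin{equation}
\omega u_0+i(1-c)u_0'=\tfrac12f(u_0-v_0),\qquad
\omega v_0-i(1+c)v_0'=-\tfrac12f(u_0-v_0).
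\label{tilted}
\end{equation}
Differentiation shows that $(1-c)|u_0|^2-(1+c)|v_0|^2$ and
$\omega(|u_0|^2+|v_0|^2)-(y-1)$ are first integrals. Both vanish on a localized
solution. A nontrivial one must therefore have $|c|<1$ and $\omega>0$, and,
since it cannot pass through zero, $y>1$. We may thus write
\begin{equation}
u_0=\sqrt{\frac{(1+c)(y-1)}{2\omega}}\,e^{i(\vartheta+\theta/2)},\qquad
v_0=-\sqrt{\frac{(1-c)(y-1)}{2\omega}}\,e^{i(\vartheta-\theta/2)}.
\label{uv}
\end{equation}
With $\gamma=\sqrt{1-c^2}$, the relation $|w|^2=y^2-1$ and the phase parts of
Eq.~(\ref{tilted}) give
\[
\omega(y+1)=1+\gamma\cos\theta,\qquad \gamma^2\theta'=\omega(1-f),\qquad
\gamma^2\vartheta'=c(\omega-f/2).
\]
The amplitude equation, $\gamma y'=-(1-f)\sin\theta$, follows from the first
two of these. Since $\theta$ increases, $y$ tends to $1$ at both ends exactly
when $\theta$ runs, modulo $2\pi$, from $-\theta_0$ to $\theta_0$, where now
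$\gamma\cos\theta_0=2\omega-1$ and $0<\theta_0\le\pi$. Integration yields
\begin{equation}
\xi=\frac{\gamma^2\theta}{\omega}+\frac{\gamma}{\sin\theta_0}
\ln\frac{\sin[(\theta_0+\theta)/2]}{\sin[(\theta_0-\theta)/2]},\qquad
\vartheta=\frac{c(2\omega-1)}{2\gamma^2}\,\xi+\frac{c\,\theta}{2\omega}.
\label{exact}
\end{equation}
At $\theta_0=\pi$, which requires $c\ne0$, the logarithmic term is replaced by
$\gamma\tan(\theta/2)$, and the soliton decays as $1/|\xi|$. Thus \emph{a
tilted GS exists, and is unique up to a shift and a constant phase, if and only
if $0<|c|<1$ and}
\begin{equation}
\frac Q2\big(1-\sqrt{1-c^2}\big)\le-q<\frac Q2\big(1+\sqrt{1-c^2}\big).
\label{gap}
\end{equation}
The physical tilt is $Kc$. The interval $0<-q<Q\sqrt{1-c^2}$, quoted for the
same ansatz in Ref.~\cite{MOKM}, has the correct width, but the gap actually
shrinks toward its center.

In conclusion, we have proved that the untilted gap solitons of the saturable
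CMT are spectrally stable in one half of the bandgap. We have identified an
oscillatory instability, found its onset and growth rate in terms of a scalar
eigenvalue problem, and thereby confined the stability border to a window of
$4\%$ of the gap. We have also obtained the complete family of tilted solitons.
We expect the border to lie exactly at $\omega_*$, but have not proved the
stability for $\omega_*\le\omega<1/2$, nor the instability for all
$\omega<\omega_*$. Our results concern the model (\ref{model}); nonlinear
stability, the stability of the tilted solitons, and the extension to the
underlying lattice equation are not established here.

\end{document}
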